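\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[letterpaper,text={6.5in,9in}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Catching a Robber of Speed Two in Square Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the game of cops and a fast robber studied by Fomin, Golovach, Kratochv\'{\i}l, Nisse, and Suchan [2010], played on the $n\times n$ grid. It has been open whether linearly many cops are needed when the robber is twice as fast as the cops. We prove that they are not: $O(n^{0.95})$ cops suffice. Using bookkeeping like that of Develin and Hartke [2007] for fire containment, we also prove that $\Omega(n^{1/34})$ cops are needed, improving the bound $\Omega(\sqrt{\log n})$ of Nisse and Suchan [2008]. More generally, whenever the ratio of the speeds lies strictly between $1$ and $3$, the number of cops needed lies between two powers of $n$ with exponents in $(0,1)$. Finally, we show that the upper exponent can be taken to tend to $0$ as the ratio tends to $1$.
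\end{abstract}

\section{Introduction}

Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Quilliot} introduced the game of cops and robbers, and Fomin, Golovach, Kratochv\'{\i}l, Nisse, and Suchan~\cite{FGKNS} studied the version in which the two sides move at different speeds. Fix positive integers $a<b$. The cops choose vertices of a graph, and then the robber chooses a vertex. In each round every cop moves along at most $a$ edges, after which the robber moves along at most $b$ edges without entering an occupied vertex. Both sides see all positions, and several cops may share a vertex. The robber is \emph{caught} if a cop lands on his vertex. The question is how many cops are needed to force a capture.

In this work we study the grid $P_n\times P_n$, and we write $c_{a,b}(n)$ for the number of cops needed there. Two cops suffice when both sides have speed one~\cite{MM}, and a row of $n$ cops marching across the grid catches a robber of any speed. Nisse and Suchan~\cite{NS} proved that $c_{1,2}(n)=\Omega(\sqrt{\log n})$ and left the order of growth open. Balister, Bollob\'as, Narayanan, and Shaw~\cite{BBNS} proved that $c_{1,b}(n)\ge\exp(\Omega(\log n/\log\log n))$ for large $b$, and conjectured that $c_{1,b}(n)=n^{1-o(1)}$ for all sufficiently large $b$. They also lowered the constant in the upper bound, stating the estimate $c_{1,b}(n)\le\frac{b-1}{b+1}n+O(1)$. We know of no earlier sublinear upper bound for any pair $a<b$.

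We show that for speed two the truth is neither subpolynomial nor nearly linear:
\[
c_{1,2}(n)=\Omega(n^{1/34})\qquad\text{and}\qquad c_{1,2}(n)=O(n^{0.95}).
\]
In particular, the conjecture of~\cite{BBNS} cannot be extended to all $b\ge2$. We do not determine the exact exponent. In section~\ref{sec:lower} we prove a polynomial lower bound for every ratio $b/a>1$. In section~\ref{sec:upper} we prove an upper bound with exponent less than $1$ for every ratio $b/a<3$.

Our lower bound uses bookkeeping like that in the argument of Develin and Hartke~\cite{DH} for the firefighter problem, which strengthens one of Fogarty~\cite{Fogarty}. They follow the front of a fire and treat the firefighters ahead of it as reserves. Each firefighter is charged once, when the front reaches it, and a Hall-type inequality controls the total effect of the charges. For us the front is the line through the robber perpendicular to his direction of travel. A cop who has been passed cannot catch up, so he too is charged only once, and this gives the lower bound. In the upper bound the cops defeat this accounting. If the robber is forced to take a long route, then a cop who has been passed can take a shortcut and be used again. We arrange for this to happen at every scale.

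Several other ideas are borrowed. Nested detours at increasing scales appear in~\cite{NS,BBNS}, and in the work of Abrahamsen, Holm, Rotenberg, and Wulff-Nilsen~\cite{AHRW} on a fast man and many lions. Guarding a set by following a shadow of the robber goes back to Aigner and Fromme~\cite{AF}, and our shadows are given by the extension formula of McShane~\cite{McShane}. Gillott~\cite{Gillott} obtained a polynomial saving by a recursive strategy in a different game, where the cops must stand on the robber after every move. We also recall a later preprint of his proving the conjecture of~\cite{BBNS} for large speeds. We have not been able to consult it, and we claim no priority over any lower bound it contains. The proofs below use none of these results.

We use the following terminology. The vertices of the grid are the points of $\{1,\ldots,n\}^2$. All distances and lengths in the plane are measured in the $\ell_1$ norm $|\cdot|$, and a \emph{direction} is one of the four unit coordinate vectors. Implied constants may depend on $a$ and $b$.

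\section{Speed Ratios Greater Than One}\label{sec:lower}

In~\cite{BBNS} the robber allows for one detour in every cell of every scale. The resulting slowdowns multiply, so the ratio between consecutive scales has to grow. We instead charge each detour to the cops who cause it. The number of detours is then limited by the number of cops, and a constant ratio between scales is enough.

In this section the robber uses all $b$ edges in every round. We call each edge that he traverses a \emph{step}, and we measure time in steps. When the cops move at time $t$, their positions at time $t$ are those after the move. Put $\eta=a/b$ and $\varepsilon=1-\eta$. Then
\begin{equation}\label{eq:copspeed}
\text{during any $\Delta$ consecutive steps, each cop moves at most $\eta\Delta+a$.}
\end{equation}
First we describe the strategy, ignoring the boundary of the grid for the moment.

\begin{definition}\label{def:strategy}
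Let
\[
q=\tfrac43,\qquad \Lambda=\lceil5/\varepsilon\rceil,\qquad K=160\Lambda^2,\qquad r_h=10aK^h,
\]
and suppose that there are fewer than $q^J$ cops. Let $N(r)$ denote the current number of cops within distance $r$ of the robber. The robber is \emph{safe} if $N(r_h)<q^h$ for every $h\ge0$; this is automatic for $h\ge J$. For $0\le h<J$, the \emph{$h$-alarm} is sounding if $N(2r_h)\ge\frac23q^h$.

A \emph{leg} has a level, a direction, and a length, and calls for that many steps in that direction. The robber carries out a sequence of \emph{main legs}, each of level $J$ and length $r_J$. Whenever he is about to take a step of a leg of level $j$ and some $h$-alarm with $h<j$ is sounding, he first carries out an \emph{$h$-detour} for the largest such $h$, and then tries again. We say that this detour \emph{interrupts} the leg, and that it is \emph{caused} by the cops within distance $2r_h$ of the robber when it begins.

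An $h$-detour consists of two legs of level $h$, which are subject to the same rule. The first has length $\Lambda r_h$ and is perpendicular to the interrupted leg. The second has length $\Lambda^2r_h$ and has the direction of the interrupted leg. To fix the direction of the first leg, let $U$ and $U_0$ be the sets of cops within distance $r_{h+1}$ and $\frac32r_h$ of the robber when the detour begins. Draw the line through the robber parallel to the interrupted leg. The first leg points into an open side of this line that contains at most half of $U\setminus U_0$.

The steps called for by the legs of a detour, or by a main leg, are its \emph{own} steps. The steps of the detours nested inside it are its \emph{extra} steps.
\end{definition}

The first part of the next lemma is our Hall-type condition.

\begin{lemma}\label{lem:hall}
Suppose that the robber is safe at all times before $t^*$, and consider his walk up to time $t^*$. For $0\le j\le J$ the following hold, where a $J$-detour means a main leg.
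\begin{enumerate}
\item For $h<j$, any $m$ of the $h$-detours that interrupt a given leg of level $j$ are caused by at least $\frac23q^hm$ distinct cops.
\item Every $j$-detour has at most $r_j/10$ extra steps, and fewer than $2\Lambda^2r_j$ steps in all.
\item Every cop who comes within distance $2r_j$ of the robber during a $j$-detour was within distance $r_{j+1}$ of him when it began.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Fix a leg of level $j$ with direction $e$. Define the \emph{lead} of a player who is at the point $z$ at time $t$ to be $z\cdot e-\eta t$. By~\eqref{eq:copspeed}, the lead of a cop increases by at most $a$ over any interval of time. Each own step of the leg increases the lead of the robber by $\varepsilon$. By the inductive hypothesis, each completed $i$-detour that interrupts the leg increases it by at least
\[
\varepsilon\Lambda^2r_i-\Lambda r_i-2\cdot\frac{r_i}{10}\ge\left(4\Lambda-\tfrac15\right)r_i\ge5r_i .
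\]
Suppose that a cop causes an $h$-detour interrupting the leg. When any later $h$-detour interrupts the same leg, this cop is behind the robber by at least $5r_h-a-2r_h>2r_h$, so he does not cause it. Each $h$-detour is caused by at least $\frac23q^h$ cops, and part~1 follows.

Now consider the first $2\Lambda^2r_j$ steps of a $j$-detour, or all of its steps if there are fewer. Let $U$ be the set of cops within distance $r_{j+1}$ of the robber when it begins. He is safe at that time, so $|U|<q^{j+1}$. Since
\[
2r_j+4\Lambda^2r_j+a\le r_{j+1},
\]
every cop who comes within distance $2r_j$ during these steps belongs to $U$. By part~1, each leg is therefore interrupted by fewer than $q^{j+1}/(\frac23q^h)=2q^{j-h}$ detours of level $h$ during these steps. There are at most two legs, so the number of extra steps among them is at most
\[
\sum_{h<j}4q^{j-h}\cdot2\Lambda^2r_h\le8\Lambda^2r_j\sum_{i\ge1}\left(\frac qK\right)^i\le\frac{16\Lambda^2r_j}{K}=\frac{r_j}{10}.
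\]
There are at most $(\Lambda+\Lambda^2)r_j$ own steps, so fewer than $2\Lambda^2r_j$ steps have been considered. Hence they are all of the steps of the detour, which proves parts~2 and~3.
\end{proof}

Lemma~\ref{lem:hall} says that a detour is hardly disturbed by the detours inside it. The next lemma shows that it does its job.

\begin{lemma}\label{lem:safe}
If no alarm is sounding at time $0$, then the robber is safe at all times.
\end{lemma}

\begin{proof}
He is safe at time $0$. Suppose that he is safe at all times before $t^*$, so that Lemma~\ref{lem:hall} applies, and fix $h<J$. We examine each time $t$ with $1\le t\le t^*$ according to the step that ends at time $t$.

Suppose first that this step is not part of an $h$-detour. Among the nested legs in progress during the step, take the innermost one of level greater than $h$. The step is either an own step of this leg or part of a detour of level less than $h$ that interrupts it. In both cases the $h$-alarm was silent when the step or the detour began. By Lemma~\ref{lem:hall}, that was at most $\max(1,r_h/80)$ steps ago. Since then, the distance from the robber to any cop has changed by at most $2\max(1,r_h/80)+a\le r_h/2$. Thus at time $t$,
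\begin{equation}\label{eq:outside}
N\left(\tfrac32r_h\right)<\tfrac23q^h .
\end{equation}

Suppose next that the step is taken during the second leg of an $h$-detour, and that $x$ own steps of this leg have been made. The own steps of the detour have displaced the robber by $\Lambda r_h+x$, and there have been at most $r_h/10$ extra steps. By~\eqref{eq:copspeed}, his distance from any cop who caused the detour is at least
\[
\varepsilon(\Lambda r_h+x)-2r_h-2\cdot\frac{r_h}{10}-a>2r_h .
\]
These cops belong to the set $U$ of Definition~\ref{def:strategy}. So does every cop now within distance $2r_h$, by part~3 of Lemma~\ref{lem:hall}. Thus at time $t$,
\begin{equation}\label{eq:second}
N(2r_h)<q^{h+1}-\tfrac23q^h=\tfrac23q^h .
\end{equation}

Finally, suppose that the step is taken during the first leg of an $h$-detour, and that $x$ own steps of this leg have been made. The detour did not begin at time $0$. The step before it began was either outside every $h$-detour or the last step of one, so \eqref{eq:outside} or~\eqref{eq:second} gives $|U_0|<\frac23q^h$. Consider a cop of $U\setminus U_0$ who was not in the open side into which the leg points. Every own step takes the robber one unit farther from the starting position of this cop. Their distance is therefore at least
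\[
\tfrac32r_h+\varepsilon x-2\cdot\frac{r_h}{10}-a>r_h .
\]
At least half of $U\setminus U_0$ is excluded in this way, and so at time $t$,
\[
N(r_h)\le\frac{|U|+|U_0|}{2}<\frac{\frac43q^h+\frac23q^h}{2}=q^h .
\]
In all three cases $N(r_h)<q^h$. Hence the robber is safe at time $t^*$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all positive integers $a<b$,
\[
c_{a,b}(n)\ge\frac34\left(\frac{n}{100a}\right)^{\gamma},\qquad\text{where}\quad
\gamma=\frac{\log(4/3)}{\log\left(160\lceil 5b/(b-a)\rceil^2\right)}.
\]
In particular, $c_{1,2}(n)=\Omega(n^{1/34})$.
\end{theorem}

\begin{proof}
The bound is trivial for $n<100a$. Otherwise, let $J$ be the largest integer with $10r_J\le n$. Since $q^J\ge\frac34(n/100a)^\gamma$, it is enough to show that the robber evades any set of fewer than $q^J$ cops.

After the cops are placed, call a vertex \emph{bad} if for some $h<J$ there are at least $\frac23q^h$ cops within distance $3r_h$ of it. A ball of radius $3r_h$ has at most $27r_h^2$ vertices, so the number of bad vertices is at most
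\[
\sum_{h<J}\frac{q^J\cdot27r_h^2}{\frac23q^h}\le41r_J^2\sum_{i\ge1}\left(\frac q{K^2}\right)^i<r_J^2 .
\]
The robber starts at a vertex that is not bad and is within distance $r_J$ of a central vertex $o$. After the first move of the cops no alarm is sounding. By Lemma~\ref{lem:safe}, no cop is ever within distance $r_0=10a$ of him. Thus he never steps onto a cop and is never caught.

It remains to keep him in the grid. He aims each main leg toward $o$, along a coordinate in which he differs most from $o$. If the leg begins at distance at least $2r_J$ from $o$, then by Lemma~\ref{lem:hall} it ends closer to $o$. Otherwise it ends within distance $3.1r_J$ of $o$. So he is always within distance $4.2r_J\le n/2-1$ of $o$.

When $a=1$ and $b=2$ we have $K=16000$ and $\gamma>1/34$.
\end{proof}

\section{Speed Ratios Less Than Three}\label{sec:upper}

The upper bounds in~\cite{BBNS} use a solid formation of cops that slides sideways as it advances. We use a wall that is almost entirely unmanned. Each point of the wall is assigned to a small team of cops, which arrives there whenever the robber does. Since the robber cannot cross the wall, one team can look after many points, provided that the wall makes his route between them long enough. Theorem~\ref{thm:sweep} reduces the game to a covering problem of this kind.

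\begin{definition}
A \emph{wall} $T$ is a finite union of unit edges of the lattice $\mathbb Z^2$, regarded as a subset of the plane. A \emph{post} of $T$ is the center of a unit lattice square that has a side in $T$. For points $p,p'\notin T$, let $d_T(p,p')$ be the infimum of the lengths of the polygonal paths from $p$ to $p'$ that avoid $T$, or $\infty$ if there is none. A set $S$ of posts is a \emph{$\rho$-beat} if
\[
d_T(p,p')\ge\rho\,|p-p'|\qquad\text{for all }p,p'\in S .
\]
\end{definition}

Note that a $\rho$-beat remains a $\rho$-beat when edges are added to the wall.

\begin{theorem}\label{thm:sweep}
Let $\rho>b/a$, and let $T$ be a wall containing the segment $[0,n+1]\times\{0\}$. If the posts of $T$ above the horizontal axis can be covered by $m$ sets that are $\rho$-beats, then
\[
c_{a,b}(n)\le(4b+17)^2m .
\]
\end{theorem}

\begin{proof}
Let $X$ be the component of the complement of $T$ that contains the half-plane lying above all of $T$. Discard the posts outside $X$, and any beats that become empty.

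We first define a shadow for each beat $S$. In the coordinates $u=x+y$ and $v=x-y$, the $\ell_1$ norm is $\max(|u|,|v|)$. For $z\in X$, let $f_S(z)$ be the point with coordinates
\[
u(f_S(z))=\min_{p\in S}\left(u(p)+\frac{d_T(z,p)}{\rho}\right),\qquad
v(f_S(z))=\min_{p\in S}\left(v(p)+\frac{d_T(z,p)}{\rho}\right).
\]
By the triangle inequality,
\begin{equation}\label{eq:lip}
|f_S(z)-f_S(z')|\le d_T(z,z')/\rho\qquad\text{for all }z,z'\in X .
\end{equation}
Since $S$ is a $\rho$-beat, both minima for $z=p\in S$ are attained at $p$. Thus $f_S(p)=p$ for every $p\in S$.

In round $\tau$ the cops imagine the wall translated by a vertical vector $w_\tau$. If the robber is at the vertex $x_\tau$ when the round begins, then his \emph{relative position} is $z_\tau=x_\tau-w_\tau$, and the \emph{target} of $S$ is $f_S(z_\tau)+w_\tau$. Each beat has a \emph{marker} in $\mathbb Z^2$. In each round the marker makes up to $a$ unit moves toward its target, stopping if it is within distance $2$. While the distance exceeds $2$, some coordinate differs by more than $1$, so each move can reduce the distance by exactly $1$.

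Let $\pi$ be the nearest-point projection of $\mathbb Z^2$ onto the grid; it does not increase distances. For each beat and each $g\in\mathbb Z^2$ with $|g|\le2b+8$, one cop stands at $\pi(\text{marker}+g)$. These cops move legally, there are at most $(4b+17)^2$ of them per beat, and they occupy every vertex of the grid within distance $2b+8$ of the marker.

At first the wall is held still, entirely below the grid. By~\eqref{eq:lip} each target moves at most $b/\rho<a$ per round, so eventually every marker is within distance $2$ of its target after each move of the cops. From then on the wall rises by $\nu$ per round, where $0<\nu\le1$ is chosen so that
\[
\frac{b+\nu}{\rho}+\nu\le a .
\]
Join $z_\tau$ to $z_{\tau+1}$ by the route of the robber followed by a vertical segment of length $\nu$. As long as these paths avoid $T$, each target moves at most $a$ per round, and the markers stay within distance $2$ of their targets.

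The first coordinate of the relative position stays in $[1,n]$, and its second coordinate would eventually become negative if the robber were never caught. Hence there is a first round $\tau$ whose path meets $T$, say first at the point $y$. Before reaching $y$ the path lies above the horizontal axis. The edges of $T$ through $y$ cut a small neighborhood of $y$ into sectors, and the path arrives through one of them. This sector meets the interior of a unit square that contains $y$ and has a side in $T$. The center $p$ of that square is a post above the axis. Leaving the path just before $y$ and passing through the sector to $p$, we see that
\[
d_T(z_\tau,p)\le b+\nu+2\le b+3 .
\]
Let $S$ be a beat containing $p$. By~\eqref{eq:lip},
\[
|f_S(z_\tau)-z_\tau|\le|f_S(z_\tau)-f_S(p)|+|p-z_\tau|\le2b+6 .
\]
So after the cops move in round $\tau$, the marker of $S$ is within distance $2b+8$ of the robber, and he is caught.
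\end{proof}

A straight wall is of no use in Theorem~\ref{thm:sweep}, since no two posts on the same side of it can share a beat. Suppose, however, that we add a perpendicular tooth of length $H$. Against a robber of speed two, points on opposite sides of the tooth can then share a beat if they are less than about $2H$ apart. This saves about $2H$ beats along the wall, while the tooth costs only about $H$, because its two faces can also share. We now repeat this saving at every scale.

\begin{definition}\label{def:wall}
Fix integers $s\ge H\ge2$. Let $\sigma$ be a horizontal or vertical segment of length $(2s)^j$ with endpoints in $\mathbb Z^2$, one side of which is designated as its \emph{front}. We define a wall $T(\sigma)$ and a set of posts $P(\sigma)$.

If $j=0$, then $T(\sigma)=\sigma$, and $P(\sigma)$ consists of the post in front of $\sigma$. If $j\ge1$, the \emph{tooth} of $\sigma$ is the perpendicular segment of length $H(2s)^{j-1}$ that starts at the midpoint of $\sigma$ and points to the front. Cut $\sigma$ and its tooth into segments of length $(2s)^{j-1}$. The \emph{pieces} of $\sigma$ are the $2s$ segments of $\sigma$, with the same front as $\sigma$, and the $H$ segments of the tooth, each taken twice, once with each side as its front. The two copies of a segment of the tooth are \emph{twins}. We let $T(\sigma)$ and $P(\sigma)$ be the unions of $T(\sigma')$ and $P(\sigma')$ over all pieces $\sigma'$.
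\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[very thick] (-8,0)--(8,0);
\draw[very thick] (0,0)--(0,4);
\draw[fill=gray!30] (-6,0)--(-5.5,0.5)--(-5,0)--cycle;
\draw[fill=gray!30] (2,0)--(2.5,0.5)--(3,0)--cycle;
\draw[fill=gray!70] (0,1)--(-0.5,1.5)--(0,2)--(0.5,1.5)--cycle;
\draw[dashed] (-5.5,0.5)--(-5.5,4.3)--(2.5,4.3)--(2.5,0.5);
\draw[<->] (-5.5,-0.5)--(2.5,-0.5) node[midway,below] {$s$};
\node[right] at (0,3.1) {$H$};
\end{tikzpicture}
\caption{A segment and its tooth. The posts of the two light pieces share beats, as do the posts of the two dark twins. The dashed line is a route for the robber between the light pieces.}
\end{figure}

\begin{lemma}\label{lem:shape}
Let $\sigma$ be as in Definition~\ref{def:wall}.
\begin{enumerate}
\item The wall $T(\sigma)$ contains $\sigma$, and also its tooth if $j\ge1$.
\item Every post in $P(\sigma)$ lies strictly on the front side of the line of $\sigma$, within distance $(2s)^j/2$ of the midpoint of $\sigma$.
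\item Every post of $T(\sigma)$ belongs to $P(\sigma)$, except possibly those directly behind a unit edge of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear for $j=0$, and we use induction on $j$. Part~1 is immediate.

For part~2, take the length of a piece as the unit. The midpoint of each piece is within distance $s-\frac12$ of the midpoint of $\sigma$, because $H\le s$. The posts of a piece are within distance $\frac12$ of its midpoint, which gives the bound on the distance. The posts of a piece of $\sigma$ itself are in front of $\sigma$ by induction. The midpoint of a piece of the tooth is at least $\frac12$ in front of $\sigma$, and no post lies on a lattice line, so its posts are also strictly in front of $\sigma$.

For part~3, every post of $T(\sigma)$ is a post of $T(\sigma')$ for some piece $\sigma'$. If it is not in $P(\sigma')$, then it is directly behind a unit edge of $\sigma'$. If $\sigma'$ lies on the tooth, the post is then directly in front of the twin $\sigma''$ of $\sigma'$, and so belongs to $P(\sigma'')$. Otherwise it is directly behind a unit edge of $\sigma$.
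\end{proof}

\begin{lemma}\label{lem:beats}
Let $\rho=(s+2H-1)/(s+1)$. If $\sigma$ has length $(2s)^j$, then $P(\sigma)$ can be covered by $(s+H+2)^j$ sets that are $\rho$-beats of $T(\sigma)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Take the length of a piece as the unit, and choose coordinates in which $\sigma=[-s,s]\times\{0\}$ and the tooth is $\{0\}\times[0,H]$. Pair each piece of the left half of $\sigma$ with its translate by $(s,0)$. Pair each piece of the tooth that lies in $\{0\}\times[0,H-2]$ with its twin. This gives $s+H-2$ pairs and leaves four pieces unpaired.

We claim that if $\sigma'$ and $\sigma''$ are paired, then
\begin{equation}\label{eq:cross}
d_{T(\sigma)}(p,p')\ge\rho\,|p-p'|\qquad\text{for all }p\in P(\sigma')\text{ and }p'\in P(\sigma'').
\end{equation}
Write $p=(x,y)$ and $p'=(x',y')$. By Lemma~\ref{lem:shape} we have $y,y'>0$, and we may assume that $x<0<x'$. A path from $p$ to $p'$ that avoids $T(\sigma)$ meets the vertical axis either above the tooth or below $\sigma$. In the first case its length is at least
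\begin{equation}\label{eq:over}
|x|+|x'|+2H-y-y' .
\end{equation}
In the second case it passes around an end of $\sigma$ both before and after meeting the axis, so its length is at least
\begin{equation}\label{eq:under}
4s-|x|-|x'| .
\end{equation}

Suppose that $\sigma'$ and $\sigma''$ lie on $\sigma$. Their midpoints are at distance $s$, and each of $p$ and $p'$ is within distance $\frac12$ of the corresponding midpoint. Hence $|p-p'|\le s+1$, the quantity~\eqref{eq:over} is at least $s+2H-1$, and the quantity~\eqref{eq:under} is at least $3s-1\ge s+2H-1$. This proves~\eqref{eq:cross} in this case.

Suppose that $\sigma'$ and $\sigma''$ are twins. Then $|p-p'|\le1$ and $y,y'\le H-2$, so both \eqref{eq:over} and~\eqref{eq:under} are at least $4$. Since $\rho<3$, we again have~\eqref{eq:cross}.

By induction, the posts of each piece are covered by $(s+H+2)^{j-1}$ beats. For each pair of pieces, match the beats of one with the beats of the other in any way. By~\eqref{eq:cross}, the union of two matched beats is a $\rho$-beat of $T(\sigma)$. Thus each of the $s+H-2$ pairs and each of the four unpaired pieces requires $(s+H+2)^{j-1}$ beats.
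\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:upper}
A robber of speed two can be caught on $P_n\times P_n$ by $O(n^{0.95})$ cops of speed one. More generally, if $b/a<3$, then $c_{a,b}(n)=O(n^\alpha)$ for some $\alpha<1$ depending only on $b/a$.
\end{theorem}

\begin{proof}
Suppose that $s\ge H\ge2$ and $(s+2H-1)/(s+1)>b/a$. Let $j$ be the least integer with $(2s)^j\ge n+1$, and let $\sigma=[0,(2s)^j]\times\{0\}$ with its upper side as the front. By Lemma~\ref{lem:shape}, the set $P(\sigma)$ contains every post of $T(\sigma)$ above the axis. Lemma~\ref{lem:beats} and Theorem~\ref{thm:sweep} then give
\[
c_{a,b}(n)\le(4b+17)^2(s+H+2)^j=O(n^\alpha),\qquad\text{where}\quad\alpha=\frac{\log(s+H+2)}{\log(2s)} .
\]
For $a=1$ and $b=2$, take $s=40$ and $H=22$. Then $(s+2H-1)/(s+1)=83/41>2$ and $\alpha=\log64/\log80<0.95$.

In general, take $H=s-3$. Then $\alpha=\log(2s-1)/\log(2s)<1$, while $(s+2H-1)/(s+1)=(3s-7)/(s+1)$ exceeds $b/a$ once $s$ is large.
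\end{proof}

When the robber is only slightly faster than the cops, a very short tooth allows the two halves of a wall to share all of their beats. This shows that the exponent in Theorem~\ref{thm:lower} must tend to $0$ as the ratio of the speeds tends to $1$.

\begin{theorem}\label{thm:nearone}
Let $\ell\ge4$ be an integer. If $b/a<1+2^{-\ell}$, then $c_{a,b}(n)=O(n^{\alpha})$ with $\alpha=(2\log_2\ell)/\ell$.
\end{theorem}

\begin{proof}
For a horizontal or vertical lattice segment $\sigma$ of length $2^j$, we define a wall $W(\sigma)\supseteq\sigma$. If $j\le\ell$, let $W(\sigma)=\sigma$. If $j>\ell$, put $H=2^{j-\ell}$, and let $\sigma^\perp$ be the perpendicular segment of length $2H$ with the same midpoint as $\sigma$. Let $W(\sigma)$ be the union of $W(\sigma^\perp)$ and the walls of the two halves of $\sigma$. By induction, every post of $W(\sigma)$ is within distance $2^{j-1}$ of the midpoint of $\sigma$ and, if $j\ge\ell$, within distance $2^{j-\ell}$ of the line of $\sigma$.

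Let $j>\ell$, and let $p$ and $p'$ be posts of the walls of the two different halves of $\sigma$. They lie on opposite sides of the line of $\sigma^\perp$, and each is within distance $H/2$ of the line of $\sigma$. A path between them must pass around $\sigma^\perp$. Since $|p-p'|\le2^j$, we obtain
\[
d_{W(\sigma)}(p,p')\ge|p-p'|+H\ge(1+2^{-\ell})\,|p-p'| .
\]
Put $\rho=1+2^{-\ell}$, and let $m_j$ be the least number of $\rho$-beats that cover the posts of $W(\sigma)$. Matching the beats of the two halves as in Lemma~\ref{lem:beats}, we have
\[
m_j\le2^{\ell+1}\quad\text{for }j\le\ell,\qquad\qquad m_j\le m_{j-1}+m_{j-\ell+1}\quad\text{for }j>\ell .
\]
Let $\xi=\ell^{2/\ell}$. Since $\ell\ge4$, we have $\xi^{\ell-2}\ge\ell$ and $\xi-1\ge1/\ell$, and so $\xi^{\ell-1}\ge\xi^{\ell-2}+1$. It follows by induction that $m_j\le2^{\ell+1}\xi^j=2^{\ell+1}(2^j)^\alpha$. Now apply Theorem~\ref{thm:sweep} with the least $j$ such that $2^j\ge n+1$.
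\end{proof}

\section{Future Work}

The most immediate question is the exponent for speed two. Does $\log c_{1,2}(n)/\log n$ converge, and to what value? We made little effort to optimize either bound, and we expect that both can be improved.

The ratio $3$ arises in section~\ref{sec:upper} because, at ratio $R$, a tooth of length $H$ costs about $H$ beats and saves about $2H/(R-1)$. Can a wall of another shape, or a wall that changes shape as the robber moves, do better? In particular, is $c_{1,3}(n)=o(n)$?

Finally, let $b/a=1+\delta$ with $\delta$ small. Theorems~\ref{thm:lower} and~\ref{thm:nearone} place the exponent between constant multiples of $1/\log(1/\delta)$ and $\log\log(1/\delta)/\log(1/\delta)$. Which of these is the correct order?

\end{document}
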